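\documentclass[12pt,a4paper]{amsart}
\usepackage{a4wide,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{corol}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defin}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\cO}{\mathcal O}
\newcommand{\PP}{\mathbb P}
\newcommand{\fE}{\mathfrak E}
\newcommand{\fQ}{\mathfrak Q}
\newcommand{\hgrass}{\mathfrak{Gr}}
\DeclareMathOperator{\rk}{rk}

\begin{document}
\title[A numerically flat Higgs bundle with $c_2\ne0$]
{A numerically flat Higgs bundle of rank three\\ with nonzero second Chern class}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The statement that Higgs-numerically flat Higgs bundles have vanishing Chern
classes, and are filtered with flat stable quotients, is false. This follows from
a recent rank four example of Huang. We give a much shorter, elementary disproof,
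by writing down a rank three Higgs bundle on a product of two curves which has
$c_1=0$ and $c_2=4$, and is semistable on every curve. Three is the least possible
rank. We also prove the statement in a corrected form.
\end{abstract}
\maketitle

\section{Introduction}

A vector bundle on a smooth complex projective variety is numerically flat when it
is nef and has a nef dual. By \cite{DPS}, such a bundle is an iterated extension of
unitary flat bundles, and so its rational Chern classes are zero. Building on
\cite{BHR}, Bruzzo and Gra\~na Otero defined in \cite{BG07} a version of this notion
for Higgs bundles, called H-nflatness. Their main theorem asserts that an H-nflat
Higgs bundle has vanishing Chern classes, and that H-nflatness is equivalent to the
existence of a filtration with flat stable quotients
\cite[Thm.~3.1, Cor.~3.2, Thm.~3.8]{BG07}.

\emph{This theorem cannot be proved at full strength, because it is false.} The
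argument in \cite{BG07} depends on a claim from \cite{BHR} which was later restated
as a conjecture \cite{BG11}: a Higgs bundle whose pullbacks to all curves are
semistable has zero discriminant. The conjecture holds in rank two \cite{BGH}, and
in rank three for nilpotent Higgs fields \cite{BG26}. However, Huang \cite{Hu} has
found a counterexample of rank four. It has trivial determinant, so it is H-nflat by
Lemma \ref{curves} below, and the first refutation is therefore due to him.

What we simplify in this paper is the refutation. Huang's proof, the only one known
to us, takes place on the symmetric square of a very general plane quintic. It uses
the simplicity of the Jacobian, Noether's description of the pencils of degree four,
a classification of the curves along which the Higgs field degenerates, and a general
position argument for an extension class. Our bundle is the cokernel of one explicit
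column vector, and semistability on curves is checked by linear algebra and a count
of degrees. The example also shows that the conjecture fails in rank three, the
remaining rank, so that nilpotency cannot be dropped in \cite{BG26}.

From Huang's construction we keep one idea, which goes back to Hitchin \cite{Hi}: a
square root of the canonical bundle of a curve lets the Higgs field send a positive
quotient to a negative subbundle. The new point is to add two such fields, each of
rank one and not nilpotent, whose eigenvalues agree on no curve. An invariant
subbundle is then invariant under both summands, and very few possibilities are left.

The disproof consists of Lemma \ref{curves}, Theorem \ref{main} and Corollary
\ref{false}, and uses no result from the papers just cited. We close with the part of
the original statement that remains true. That part is essentially known and rests on
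Simpson's theorems.

\section{Numerically effective Higgs bundles and curves}

We work with projective schemes over $\mathbb C$. Curves are smooth, projective and
connected, and Chern classes are taken in rational cohomology.

A Higgs bundle $\fE=(E,\phi)$ on $X$ consists of a vector bundle $E$ and an
$\cO_X$-linear map $\phi\colon E\to E\otimes\Omega_X$ with $\phi\wedge\phi=0$. Its
pullback $f^*\fE$ by a morphism $f\colon Y\to X$ is $f^*E$ with the field induced
through $f^*\Omega_X\to\Omega_Y$. Semistability and stability are meant in the sense
of slopes, and are tested on $\phi$-invariant subsheaves. It is enough to test the
saturated ones.

For $0<s<\rk E$, let $0\to S\to p^*E\to Q\to0$ be the universal sequence on the
Grassmann bundle of rank $s$ quotients of $E$. The \emph{Higgs Grassmannian}
$\rho_s\colon\hgrass_s(\fE)\to X$ is the zero scheme of the map
$S\to Q\otimes p^*\Omega_X$ induced by $\phi$. On this scheme $Q$ becomes a Higgs
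quotient $\fQ_s$ of $\rho_s^*\fE$.

\begin{defin}[\cite{BG07}]
By recursion on the rank, $\fE$ is called H-nef if $\det E$ is nef and $\fQ_s$ is
H-nef for $0<s<\rk E$. It is called H-nflat if $\fE$ and $\fE^*$ are H-nef.
\end{defin}

The following criterion is well known, cf.~\cite{BG11,BGH}.

\begin{lemma}\label{curves}
If $f^*\fE$ is semistable of degree zero for every morphism $f$ from a curve to $X$,
then $\fE$ is H-nflat.
\end{lemma}

\begin{proof}
Both $\fE$ and $\fE^*$ have the following property: after pullback to any curve, all
locally free Higgs quotients have nonnegative degree. A Higgs bundle with this
property has nef determinant. The property also passes to its universal quotients,
since a Higgs quotient of $g^*\fQ_s$ is a Higgs quotient of $(\rho_s\circ g)^*\fE$.
By induction on the rank, the property implies H-nefness.
\end{proof}

We say that a Higgs bundle on a smooth variety is \emph{flat} if it has a Hermitian
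metric, with Chern connection $D$, such that the connection $D+\phi+\phi^*$ is flat.
The next theorem is not used in the counterexample. We shall need it only for the
corrected statement, Proposition \ref{true}.

\begin{thm}[Simpson]\label{simpson}
Let $\fE$ be a Higgs bundle on a smooth polarized variety $(X,H)$ of dimension $n$.
\begin{enumerate}
\item $\fE$ is flat if and only if it is a direct sum of stable Higgs bundles with
vanishing Chern classes \cite[Thm.~1 and Cor.~1.3]{S92}.
\item If $n\ge2$, $\fE$ is semistable and $c_1(E)$ is numerically trivial, then
$c_2(E)\cdot H^{n-2}\ge0$ (see \cite{S88}, and \cite{La} for the semistable case).
If equality holds, $\fE$ is an iterated extension of stable Higgs bundles with
vanishing Chern classes \cite[Thm.~2]{S92}.
\end{enumerate}
\end{thm}

\section{Numerically flat Higgs bundles and Chern classes}

We begin with the construction. Let $C$ be a hyperelliptic curve of genus three, for
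instance $w^2=t^8-1$. Let $M$ be the pullback of $\cO_{\PP^1}(1)$ by the double
cover $C\to\PP^1$, and let $z_0,z_1\in H^0(C,M)$ be the pullbacks of the homogeneous
coordinates. Thus $\deg M=2$, and $z_0,z_1$ have no common zero. Fix an isomorphism
$M^2\simeq\Omega_C$. It turns $z_0z_1$ into a nonzero holomorphic 1-form $\omega$.

Let $X=C\times C$, with projections $p_1,p_2$, and set
\[
L_i=p_i^*M,\qquad x_k=p_1^*z_k,\qquad y_k=p_2^*z_k .
\]
Define $E$ by the exact sequence
\begin{equation}\label{defE}
\begin{gathered}
0\to L_1^{-1}\otimes L_2^{-1}\xrightarrow{\ v\ }
\cO_X\oplus\cO_X\oplus L_1^{-1}\oplus L_2^{-1}\to E\to0,\\
v=(x_0y_0,\ x_1y_1,\ -y_0-y_1,\ -x_0-x_1)^{t}.
\end{gathered}
\end{equation}
The first two entries of $v$ vanish together only where $x_0=y_1=0$ or $x_1=y_0=0$,
and at such points the last two entries are both nonzero. Hence $E$ is a vector
bundle of rank three, and each summand $L_i^{-1}$ maps isomorphically onto a line
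subbundle $G_i\subset E$. We have $\det E\simeq\cO_X$ and, with $\ell_i=c_1(L_i)$,
\begin{equation}\label{chern}
c(E)=\frac{(1-\ell_1)(1-\ell_2)}{1-\ell_1-\ell_2}=1+\ell_1\ell_2,
\qquad\text{so that}\qquad \int_Xc_2(E)=4 .
\end{equation}

The rows
\[
u_1=(x_1,\ x_0,\ x_0x_1,\ 0),\qquad u_2=(y_1,\ y_0,\ 0,\ y_0y_1)
\]
vanish nowhere and satisfy $u_1v=u_2v=0$. So they define surjections
$u_i\colon E\to L_i$. The kernel $N_i$ of $u_i$ is a rank two subbundle with
determinant $L_i^{-1}$, and
\[
G_2\subset N_1,\qquad G_1\subset N_2 .
\]
Finally, let $\lambda=\sqrt[4]{2}$ and put
\[
\phi=\phi_1+\lambda\phi_2,\qquad
\phi_i\colon E\xrightarrow{\ u_i\ }L_i=L_i^{-1}\otimes L_i^2
\simeq G_i\otimes p_i^*\Omega_C\subset E\otimes\Omega_X .
\]
The map $\phi_i$ acts on $G_i$ as multiplication by $p_i^*\omega$, and kills $G_j$
for $j\ne i$. If $t_1,t_2$ are local coordinates on the two factors, we thus have
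$\phi_i=A_i\,dt_i$ with $A_1A_2=A_2A_1=0$. Therefore $\phi\wedge\phi=0$, and
$\fE=(E,\phi)$ is a Higgs bundle.

\begin{thm}\label{main}
For every curve $Y$ and every morphism $f=(f_1,f_2)\colon Y\to C\times C$, the Higgs
bundle $f^*\fE$ is semistable of degree zero.
\end{thm}

\begin{proof}
The degree is zero because $\det E$ is trivial. If $f$ is constant then $f^*E$ is
trivial, so we assume that $f$ is not constant. We keep the names $E,G_i,N_i$ for the
pullbacks of these bundles to $Y$, and set $d_i=\deg f^*L_i=2\deg f_i\ge0$. Then
\[
\deg G_i=\deg N_i=-d_i .
\]
Let $S\subset E$ be a subbundle on $Y$ which is invariant under the pulled-back Higgs
field. We have to show that $\deg S\le0$.

First, $f_1^*\omega\ne\lambda f_2^*\omega$. Otherwise, wedging each side with its
conjugate and integrating over $Y$, we would get $\deg f_1=\sqrt2\,\deg f_2$. This is
impossible for two integers which are not both zero.

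Next, divide by a fixed nonzero rational 1-form on $Y$. The forms $f_1^*\omega$ and
$\lambda f_2^*\omega$ become rational functions $b_1\ne b_2$. The pullbacks of
$\phi_1$ and $\lambda\phi_2$ become endomorphisms $B_1,B_2$ of the generic fibre of
$E$, with $B_i^2=b_iB_i$ and $B_1B_2=B_2B_1=0$. Their sum $B$ satisfies
\[
B^2-b_2B=(b_1-b_2)B_1 .
\]
The generic fibre of $S$ is invariant under $B$, hence under $B_1$ and $B_2$. If
$d_i>0$, then $df_i\neq0$, so the kernel of $B_i$ is the generic fibre of $N_i$ and
its image is that of the line bundle $G_i$. Since inclusions between subbundles can
be checked at the generic point, we obtain:
\begin{equation}\label{alt}
\text{if $d_i>0$, then $S\subset N_i$ or $G_i\subset S$.}
\end{equation}

The rest of the argument does not involve $\lambda$ and is symmetric in the two
indices. So we may assume $d_1\ge d_2$, whence $d_1>0$. By \eqref{alt}, one of the
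following three cases occurs.
\begin{enumerate}
\item[(a)] $S\subset N_1$. The line bundles $G_2$ and $N_1/G_2$ have degrees
$-d_2\le0$ and $d_2-d_1\le0$. Hence every subsheaf of $N_1$ has degree at most zero.
\item[(b)] $G_1\subset S\subset N_2$. Comparing ranks, $S=G_1$ or $S=N_2$. So
$\deg S$ is $-d_1$ or $-d_2$.
\item[(c)] $G_1\subset S$, and either $G_2\subset S$ or $d_2=0$. If $d_2=0$, then
$f_2$ is constant and $G_2$ is trivial. In both situations \eqref{defE} shows that
$E/S$ is globally generated. So $\deg S=-\deg(E/S)\le0$. \qedhere
\end{enumerate}
\end{proof}

\begin{corol}\label{false}
For all $r\ge3$ and $n\ge2$ there is an H-nflat Higgs bundle of rank $r$, on a smooth
projective variety of dimension $n$, whose second Chern class is not zero. It has no
filtration by subbundles whose quotients admit flat connections.
\end{corol}

\begin{proof}
For $r=3$ and $n=2$ take $\fE$, and apply Theorem \ref{main}, Lemma \ref{curves} and
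\eqref{chern}. In general, pull $\fE$ back to $X\times\PP^{n-2}$ and add $r-3$ copies
of $(\cO,0)$. The result is still semistable of degree zero on every curve, and its
second Chern class is nonzero on $X\times\{\mathrm{pt}\}$. The last claim follows
from the Whitney formula, because a bundle with a flat connection has vanishing Chern
classes.
\end{proof}

\begin{rem}
This contradicts Theorem 3.1, Corollary 3.2 and the ``only if'' part of Theorem 3.8
in \cite{BG07}. The step that fails is the implication (iii)$\,\Rightarrow\,$(ii) of
Theorem 2.8 there, which relies on \cite{BHR}. Indeed, for our $\fE$ all the classes
$c_1(\fQ_s)$ are nef, while the discriminant equals $c_2(E)\ne0$. The gap in
\cite{BHR} is explained in the introduction of \cite{Hu}: pulling back to a curve may
create invariant subbundles that the Higgs Grassmannians of $\fE$ do not detect.
Theorem \ref{main} covers those subbundles as well.
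\end{rem}

We turn to what can be saved. The vanishing results in the next proposition are
essentially those of \cite[\S4]{BGH}, whose strategy we follow. The last assertion
shows that the bound $r\ge3$ in Corollary \ref{false} is sharp.

\begin{prop}\label{true}
Let $\fE=(E,\phi)$ be any Higgs bundle on a smooth polarized variety $(X,H)$ of
dimension $n\ge2$. The following conditions are equivalent:
\begin{enumerate}
\item[(i)] $\fE$ is H-nflat and $c_2(E)\cdot H^{n-2}=0$;
\item[(ii)] $\fE$ is an iterated extension of flat stable Higgs bundles.
\end{enumerate}
They imply that $c_k(E)=0$ for all $k>0$. They hold for every H-nflat Higgs bundle
of rank at most two.
\end{prop}

\begin{proof}
Let $\fE$ be H-nflat. Then $\det E$ and its dual are nef, so $c_1(E)$ is numerically
trivial. Let $F$ be a torsion-free Higgs quotient of $\fE$ of rank $s$, with
$0<s<\rk E$. It is locally free along a general complete intersection curve $Y$ of
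divisors in $|mH|$, $m\gg0$. Hence $F|_Y$ is the pullback of $\fQ_s$ by a morphism
$Y\to\hgrass_s(\fE)$. As $\det\fQ_s$ is nef, $\deg F\ge0$. So $\fE$ is semistable,
and Theorem \ref{simpson} shows that (i) implies (ii).

Assume (ii). The Chern classes of $E$ vanish by the Whitney formula. Flatness is
preserved by pullback, so by Theorem \ref{simpson}(1) the pullback of $\fE$ to any
curve is an iterated extension of semistable Higgs bundles of degree zero. It is
therefore semistable of degree zero, and Lemma \ref{curves} gives (i).

The last assertion is clear in rank one. Let $\fE$ be H-nflat of rank two. Commuting
matrices have a common eigenvector, so $\rho_1\colon\hgrass_1(\fE)\to X$ is
surjective. Choose an $n$-dimensional subvariety $Z\subset\hgrass_1(\fE)$ mapping
onto $X$, with degree $e>0$. The class $q=c_1(\fQ_1)$ is nef, and
$\rho_1^*c_2(E)=q\,(\rho_1^*c_1(E)-q)$. Thus
\[
e\;c_2(E)\cdot H^{n-2}=-\,q^2\cdot(\rho_1^*H)^{n-2}\cdot[Z]\le0 .
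\]
Theorem \ref{simpson}(2) gives the opposite inequality, so (i) holds.
\end{proof}

\begin{rem}
In (ii) one cannot ask that the Chern connections of the quotients be flat, as is
done in the proof of \cite[Thm.~3.8]{BG07}. Hitchin's Higgs bundle $M\oplus M^{-1}$
on $C$, with field $M\simeq M^{-1}\otimes\Omega_C$, is stable of degree zero
\cite{Hi}. It is therefore flat in our sense, and H-nflat. Its underlying bundle is
not semistable, so it has no flat Chern connection.
\end{rem}

\end{document}
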